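# The structure of intersecting families of circles and polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the exact Hilton–Milner theorem for all known finite circle geometries of large order, and an asymptotically sharp version from the axioms alone. In the known planes of odd order, and in the Miquelian Möbius and Minkowski planes of even order, we determine the structure of every intersecting family with at least $q^{3/2+\varepsilon}$ members. The exponent $3/2$ cannot be lowered; the previous threshold was about $q^2/\sqrt2$. We also determine the largest $t$-intersecting families of polynomials of degree at most $k$ over large finite fields for all $t<k$, with Hilton–Milner bounds.

## 1. Introduction

A finite *circle geometry* of order $q$ is a Möbius, Laguerre or Minkowski plane. These have $\rho=0,1,2$ parallel relations on their points, respectively; see [2, §2] for the axioms. Put $r=q+1-\rho$. Every circle has $q+1$ points. Two distinct circles are disjoint, *tangent* (one common point) or *secant* (two common points). A family is *intersecting* if no two members are disjoint.

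In a Laguerre plane of even order, being equal or tangent is an equivalence relation (Lemma 2). As in [2], we adjoin to the circles of each class a new common point, its *nucleus*. This does not change which circles meet.

A *star* consists of the $qr$ circles through a point, possibly a nucleus. Given a point $P$ and a circle $c\not\ni P$, the *Hilton–Milner family* consists of $c$ and the $\binom{r+1}2$ circles through $P$ that meet $c$.

The *Miquelian* planes come from quadrics in $\mathrm{PG}(3,q)$. In the Laguerre case the circles are the graphs of binary quadratic forms. In the Minkowski case they are the graphs of the elements of $\mathrm{PGL}_2(q)$. The only other known planes of odd order are the *twisted* Minkowski planes, in which the elements outside $\mathrm{PSL}_2(q)$ are precomposed with a fixed field automorphism.

### Previous results

Meagher and Spiga [13] proved that the largest intersecting families in $\mathrm{PGL}_2(q)$ are stars, and Plaza [14] proved stability. Adriaensen [1, 2] treated all known circle geometries. His stability theorem [2], the best available, says that an intersecting family of size at least $q^2/\sqrt2+2\sqrt2q+8$ lies in a star. In [2, §7] he raises three problems:

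- to prove a Hilton–Milner theorem;
- to argue from the axioms alone;
- to improve the bound $q^2/2+O(q)$ for 2-intersecting (pairwise secant) families.

For polynomials of degree at most $k$ over $\mathbb F_q$, a $t$-intersecting family has at most $q^{k+1-t}$ members, and for $t=1$, $k\ge2$ only stars attain this [1]. For $t=1$, stability was proved above $q^k-q^{k-1}$ by Aguglia, Csajbók and Weiner [4], and then above $q^k/\sqrt2+O(q^{k-1})$ by Adriaensen [3]. Maximum intersecting families in several variables are classified in [5].

### New results

**Theorem A.** Let $q$ be sufficiently large, and let $F$ be an intersecting family, not contained in a star, in a circle geometry of order $q$.

1. If $q$ is even, or the geometry is one of the known planes of odd order, then $|F|\le\binom{r+1}2+1$. Equality holds only for Hilton–Milner families.
2. In every circle geometry, $|F|\le q^2/2+O(q^{3/2})$. In particular, the largest intersecting families are the stars.

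There is a serious competitor to the Hilton–Milner family. In the Miquelian Laguerre plane of odd order, the family
$$\mathcal E=\{f_0+\delta\ell^2:\ \ell\text{ a linear form}\}\qquad(f_0\text{ and }\delta\ne0\text{ fixed})$$
has $(q^2+1)/2$ members. It is intersecting because a difference of squares factors. The next theorem shows that, far below the Hilton–Milner size, there is no further source of large families.

**Theorem B.** Let $\varepsilon>0$ and $q\ge q_0(\varepsilon)$. Consider a known circle geometry of odd order $q$, or a Miquelian Möbius or Minkowski plane of even order $q$. If $F$ is intersecting and $|F|\ge q^{3/2+\varepsilon}$, then all but $O(q^2/|F|)$ members of $F$ lie in one star or, in the Laguerre case, in one family $\mathcal E$.

The exponent $3/2$ is optimal for Minkowski and Laguerre planes. For square $q$, take $\mathrm{PGL}_2(\sqrt q)$, or all binary quadratic forms over $\mathbb F_{\sqrt q}$. These families are intersecting and have about $q^{3/2}$ members, of which only $O(q)$ lie in any star or any $\mathcal E$.

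A star or a family $\mathcal E$ contains at most $q+1$ pairwise secant circles. Hence:

**Corollary.** In the geometries of Theorem B, and in particular in $\mathrm{PGL}_2(q)$ for every $q$, a 2-intersecting family has size $O_\varepsilon(q^{3/2+\varepsilon})$.

Now let $V_k$ be the space of binary forms of degree $k$, identified with the polynomials of degree at most $k$. Let $\Omega$ be $\mathbb F_q$ or $\mathbb P^1(\mathbb F_q)$, where $f(\infty)$ is the coefficient of $X^k$. A family is *$t$-intersecting* if any two members agree on at least $t$ elements of $\Omega$. Put $n=k+1-t$. A *$t$-star* consists of the $q^n$ forms through points $P_1,\dots,P_t\in\Omega\times\mathbb F_q$ with distinct first coordinates.

Here a *Hilton–Milner family* consists of a form $g$ through exactly $t-1$ of the $P_i$, together with all members of the $t$-star that $t$-intersect $g$. By inclusion–exclusion its size is
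$$h=1+\sum_{i=1}^n(-1)^{i-1}\binom{|\Omega|-t}{i}q^{n-i}=(\gamma_n+O_k(1/q))q^n,\qquad \gamma_n=\sum_{i=1}^n\frac{(-1)^{i-1}}{i!}.$$

**Theorem C.** Let $1\le t<k$ and $q\ge q_0(k)$. If $k=2$, take $\Omega=\mathbb F_q$, as the other case belongs to Theorem A. The largest $t$-intersecting families in $V_k$ are the $t$-stars. Moreover, let $F$ be $t$-intersecting and not contained in a $t$-star.

1. If $t=1$ or $k\ge t+2$, then $|F|\le h$, with equality only for Hilton–Milner families.
2. If $k=t+1\ge3$, then $|F|\le q^2/2+O_k(q^{3/2})=(1+o(1))h$.

We do not compute the thresholds on $q$. The bounds in A(2) and C(2) are only asymptotically sharp.

The combinatorial arguments start from Deza's inequality for equidistant families [8]. For polynomials we combine it with the identity behind Gallagher's larger sieve [9]. Theorem B uses high moments of character sums, in the manner of Burgess and Karatsuba, and the principle of Xu [16] that moment bounds confine large sums to subvarieties of high codimension.

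Throughout, $q$ is large. Implied constants may depend on $\varepsilon$ in §4 and on $k$ in §6.

## 2. Arbitrary circle geometries

For a family of $m$ finite sets, let $d(P)$ be the number of members containing $P$. Then $\sum_Pd(P)^2=\sum_{A,B}|A\cap B|$, summed over ordered pairs of members. Call $P$ *heavy* if $d(P)\ge m/2$, and *light* otherwise.

**Lemma 1.** For every real $\lambda$,
$$\sum_Pd(P)^2\Big(1-\frac{d(P)}m\Big)^2\le\sum_{A,B}(|A\cap B|-\lambda)^2.\tag{1}$$
If all members have size $D$ and any two share exactly $\lambda$ points, then (Deza)
$$d(P)\big(1-d(P)/m\big)\le D-\lambda.\tag{2}$$

*Proof.* Let $N$ be the member–point incidence matrix, $J$ the all-one matrix and $\Pi=I-J/m$. The matrix $N^T\Pi N$ has diagonal entries $d(P)(1-d(P)/m)$. It has the same nonzero eigenvalues as $\Pi NN^T\Pi=\Pi(NN^T-\lambda J)\Pi$. Taking Hilbert–Schmidt norms gives (1), and taking operator norms gives (2). ∎

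We recall some standard facts [2, §2]. Here and in Lemma 2, nuclei are not yet adjoined.

- Two non-parallel points lie on $r$ circles.
- The circles through $P$ split into $r$ *pencils* of size $q$. Two of them are tangent exactly when they lie in the same pencil.
- If $P\notin c$, exactly $r$ circles through $P$ are tangent to $c$.
- The points not parallel to $P$ form an affine plane of order $q$, the *residue*. Its lines come from the circles through $P$ and from the parallel classes. Each pencil at $P$ is a class of parallel lines.

**Lemma 2.** In a Laguerre plane of even order, being equal or tangent is an equivalence relation, and each class contains exactly one pencil at each point. In every other circle geometry, two distinct circles have at most $3q$ common tangent circles.

*Proof.* Let $P\notin c$, and work in the projective closure of the residue at $P$. The points of $c$ in the residue, together with the $\rho$ infinite points of the parallel classes, form an oval. A circle through $P$ is tangent to $c$ exactly when its line is tangent to this oval.

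By Qvist's theorem [15], every point is on at most two tangents, except that for even $q$ there is one point all of whose lines are tangents. That point is at infinity exactly when $\rho=1$.

In the even Laguerre case, let $[c]$ consist of $c$ and its $q^2-1$ tangent circles. We have shown that the members of $[c]$ through any point form one pencil. So $c'\in[c]$ implies $[c']\subseteq[c]$, and hence $[c']=[c]$.

In the other cases, each pencil at $P\notin c$ contains at most two circles tangent to $c$. Sort the common tangent circles of $c$ and $c'$ by their point of contact $P$ with $c'$. Each $P\notin c$ contributes at most two. A point $P\in c$ contributes only if $c\cap c'=\{P\}$, and then it contributes $q-2$. ∎

From now on nuclei are adjoined, so even Laguerre planes have no tangent pairs.

Among any $m$ circles, let $\tau(c)$ count those tangent to the member $c$, and let $E=\sum_c\tau(c)$. Lemma 2 gives $\sum_c\tau(c)^2\le4qm^2$, so
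$$E\le2q^{1/2}m^{3/2}.\tag{3}$$

Let $F$ be an intersecting family of size $m$. Add to each circle, as new points, the $q+1$ pencils containing it; in an even Laguerre plane use the nuclei instead. Any two members now share exactly two points. So (2) gives:
$$\text{a light point lies on at most }4q\text{ members, and a heavy point misses at most }4q.\tag{4}$$

Put $K(c,c')=|c\cap c'|-1$ for $c\ne c'$, and $K(c,c)=0$.

**Lemma 3.** Let $X$ be a set of at most $2q^2$ circles, and put $S=F\cap X$ and $T=F\setminus X$. Suppose that $|S|\ge q^{3/2}/2$, that each $c\in T$ is tangent to at most $q+1$ members of $X$, and that
$$\sum_{x\in X}K(x,c)K(x,c')\le Cq\qquad(c\ne c'\text{ in }T)$$
for an absolute constant $C$. Then $|T|=O(q^2/m)$.

*Proof.* Each $c\in T$ meets every member of $S$ and is secant to at least half of them. By Cauchy–Schwarz,
$$\tfrac14|S||T|^2\le\sum_{x\in X}\Big(\sum_{c\in T}K(x,c)\Big)^2\le2q^2|T|+Cq|T|^2.$$
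Thus $|T|\le16q^2/|S|$, which also gives $|S|\ge m/2$. ∎

**Proposition 4.** If $m\ge q^{3/2}$ and $P$ is heavy, then $O(q^2/m)$ members miss $P$. If at least two do, then $m\le q^2/4+O(q)$.

*Proof.* Let $X$ be the star at $P$, and let $c\ne c'$ miss $P$. Both $|X|$ and $\sum_{x\in X}|x\cap c|$ equal $q^2+O(q)$. Three points lie on at most one circle, and two points on at most $q+1$. Therefore
$$\sum_{x\in X}|x\cap c|\,|x\cap c'|\le(q+2)^2+2(q+1).$$
Expanding $K(x,c)K(x,c')$ shows that Lemma 3 applies. The same inequality shows that at most $q^2/4+O(q)$ members of $X$ are secant to both $c$ and $c'$. At most $2r$ are tangent to one of them. ∎

**Proposition 5.** If $F$ has no heavy point, then $m\le q^2/2+O(q^{3/2})$.

*Proof.* By (4), $m=O(q^2)$, and we may assume $m>8q$. Inequality (1) with $\lambda=2$ gives
$$(1-8q/m)(2m^2-E)\le mq^2+E.$$
So $2m\le q^2+16q+2E/m$. Now apply (3). ∎

If exactly one member misses a point, then $F$ lies in a Hilton–Milner family. Thus Propositions 4 and 5 prove Theorem A(2).

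## 3. Laguerre and Möbius planes of even order

**Proposition 6.** In a Laguerre plane of even order, an intersecting family with $m\ge\binom{q+1}2$ has a heavy point.

*Proof.* Counting the nuclei as one class, there are $q+2$ parallel classes, each of which partitions $F$. We have
$$\sum_Pd(P)^2=m(2m+q)\ge mq(q+2).$$
Choose a class $\mathcal C$ maximising $\sum_{P\in\mathcal C}d(P)^2$. This sum is at least $mq$. Let $s=d(P)$ be the largest degree in $\mathcal C$.

If $s\le q$, equality holds throughout. Then $m=\binom{q+1}2$ and all degrees in $\mathcal C$ are $0$ or $q$. This is impossible, since $q\nmid\binom{q+1}2$ for even $q$. So $s>q$.

Let $v\in\mathbb R^F$ be the indicator of the members through $P$, minus the constant $s/m$. Since $NN^T=qI+2J$, we have $\|N^Tv\|^2=qs(1-s/m)$. Keeping only the coordinates in $\mathcal C$ gives
$$s^2(1-s/m)^2+(s/m)^2(mq-s^2)\le qs(1-s/m).$$
This simplifies to $(s-q)(1-2s/m)\le0$, so $P$ is heavy. ∎

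**Proposition 7.** In a Möbius plane of even order, an intersecting family with no heavy point has $m\le q^2/2+5q/4+O(1)$.

*Proof.* Assume $m\ge q^2/2$.

*Tangencies.* By Dembowski [7], the plane consists of the plane sections of an ovoid $\mathcal O\subset\mathrm{PG}(3,q)$. There is a symplectic polarity that fixes the tangent lines of $\mathcal O$ and interchanges its secant and external lines [11, Ch. 16]. The circles are $c_x=x^\perp\cap\mathcal O$ for $x\notin\mathcal O$, and $|c_x\cap c_y|=2-|xy\cap\mathcal O|$.

So a secant line contains at most one $y$ with $c_y\in F$. If $c_y$ is tangent to $c_x$, then $y\in x^\perp$, and $y$ is not the nucleus $x$ of the oval $c_x$. Hence $y$ lies on $q/2$ of the $\binom{q+1}2$ secants of this oval. It follows that $\tau(c)\le q+1$ for all $c\in F$.

*Degrees.* We have $NN^T=(q-1)I+2J-\mathsf A$, where $\mathsf A$ is the tangency matrix of $F$. For any point $P$, define $s=d(P)$ and $v$ as in the previous proof. Then $v^T\mathsf Av\ge-2s^2(q+1)/m$, so
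$$s^2(1-s/m)^2\le\|N^Tv\|^2\le(q-1)s+2s^2(q+1)/m.$$
As $s\le4q$, this gives $s\le q+O(1)$. Since $\sum_Pd(P)^2=2m^2+(q-1)m-E$, it follows that $m=q^2/2+O(q)$.

*Moments.* For each circle $c$, define the vector $\mathbf c=1_c-\frac{q+1}{q^2+1}\mathbf 1$ on the $q^2+1$ points. Then
$$\langle\mathbf c,\mathbf c'\rangle=|c\cap c'|-\kappa,\qquad\kappa=\frac{(q+1)^2}{q^2+1}=1+\frac2q+O(q^{-2}).$$
Let $w=m^{-1}\sum_{c\in F}\mathbf c$ and $a=\|w\|^2=2-\kappa+(q-1-E/m)/m$. The bounds above give
$$1-2/q-O(q^{-2})\le a\le1+O(q^{-2}),\qquad|w(P)|\le1/q+O(q^{-2}).$$
The numbers $w(P)^2-q^{-2}$ are bounded above by $O(q^{-3})$ and have sum $O(1/q)$. So their absolute values have sum $O(1/q)$. As $\sum_Pw(P)=0$,
$$\sum_Pw(P)^3=\sum_Pw(P)\big(w(P)^2-q^{-2}\big)=O(q^{-2}).$$

Put $g(c)=\langle\mathbf c,w\rangle=\sum_{P\in c}w(P)$. Then $g\ge-\kappa$, and $g$ has mean $a$ on $F$. One, two and three distinct points lie on $q(q+1)$, $q+1$ and $1$ circles, respectively. Summing over all circles therefore gives
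$$\sum g^2=(q^2-1)a,\qquad\sum g^3=(q^2-2q-1)\sum_Pw(P)^3=O(1).$$
Write $g=g_+-g_-$ with $g_\pm=\max(\pm g,0)$. By convexity $\sum g_+^j\ge ma^j$ for $j=2,3$. Hence
$$\sum g_-^2\le M:=q^2a-ma^2=q^2/2+O(q),\qquad\sum g_-^3\ge ma^3-O(1).$$

Let $u=\sum_cg_-(c)^2\mathbf c$. Distinct circles share at most two points, and $g_-\le\kappa$, so
$$\|u\|^2\le(2-\kappa)M^2+q\kappa^2M=M^2\big(1+O(q^{-2})\big).$$
Since $\sum g_-^3=-\langle u,w\rangle\le\sqrt a\,\|u\|$, we get $ma^3\le\sqrt a\,M+O(1)$. This rearranges to $m(a^{3/2}+a)\le q^2+O(1)$. The result follows from $a^{3/2}+a\ge2-5/q-O(q^{-2})$. ∎

## 4. Proof of Theorem B

We show that a large intersecting family has many members on an algebraic surface, and we determine which surfaces can occur. Until the last paragraph of this section, the plane is Miquelian and is not an even Laguerre plane.

A variety or morphism has *bounded complexity* if it is defined by boundedly many equations and inequations of bounded degree in boundedly many variables. Images, closures, components and singular loci then have bounded complexity, uniformly in the field. Such a variety of dimension $e$ has $O(q^e)$ rational points. If it is geometrically irreducible and defined over $\mathbb F_q$, it has $q^e+O(q^{e-1/2})$ rational points, by Lang–Weil [12].

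### 4.1 Coordinates

We represent circles by points of an affine part $V=\{x_0=1\}$ of a smooth quadric $\mathcal L\subset\mathbb P^4$. Write $\langle\ ,\ \rangle$ for the polar form of $\mathcal L$, and $\perp$ for orthogonality. Let $\chi$ be the quadratic character for odd $q$, and let $\psi=(-1)^{\mathrm{Tr}}$ for even $q$.

*Möbius and Minkowski planes.* Let $Q$ be the defining quadratic form on $\mathbb F_q^4$, with polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$. The circles are the sections of the quadric by the planes $B(x,\cdot)=0$ with $Q(x)\ne0$. After scaling $Q$, at least half of any given family has representatives in $V=\{Q(x)=1\}$. Take $\mathcal L=\{Q(x)=x_0^2\}$, so that $\langle x,y\rangle=B(x,y)-2$ on $V$.

Let $\nu$ be the number of roots in $\mathbb F_q$ of $Q(x+uy)=u^2+B(x,y)u+1$. Distinct circles represented by $x,y$ share $\nu$ points if $Q$ is hyperbolic, and $2-\nu$ points if $Q$ is elliptic. Thus, up to a global sign that we may ignore, $K(x,y)=\nu-1$. Explicitly,
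$$K(x,y)=\chi\big(\langle x,y\rangle(\langle x,y\rangle+4)\big)\quad(q\text{ odd}),\qquad K(x,y)=\psi\big(1/\langle x,y\rangle\big)\quad(q\text{ even}),$$
where $\psi(1/0)=0$. Note that $\langle x,y\rangle+4=-\langle x,-y\rangle$, where $-y$ is the negative of $y$ in $V$.

*Odd Laguerre planes.* Let $V$ be the space of binary quadratic forms, with discriminant $\Delta$. Embed it in $\mathcal L=\{\Delta(f)=x_0x_4\}$ by $f\mapsto(1:f:\Delta(f))$. Then
$$K(x,y)=\chi(\Delta(x-y))=\chi(-\langle x,y\rangle).$$

In each case $K+1$ counts the roots of a quadratic equation. We use the same equation to define $K$ over extension fields.

In every characteristic, distinct points $x\in\mathcal L$ have distinct tangent hyperplanes $x^\perp$, and $x^\perp\cap\mathcal L$ is a reduced cone over a smooth conic. Since $\mathcal L$ contains no plane, every line $L\subset\mathcal L$ satisfies $L^\perp\cap\mathcal L=L$ as sets.

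Call $A\subseteq V(\mathbb F_q)$ *intersecting* if its points represent distinct, pairwise meeting circles. If also $|A|\ge100q$, then at least half of its ordered pairs are secant, by (3). So for even $n\ge2$,
$$\sum_{x\in A}\Big(\sum_{y\in A}K(x,y)\Big)^n\ge2^{-n}|A|^{n+1}.\tag{5}$$

**Lemma 8.** Let $W\subseteq V$ be a geometrically irreducible variety over $\mathbb F_q$, of dimension $e$ and bounded complexity. Let $y_1,\dots,y_s\in V(\mathbb F_q)$, with $s$ bounded. Suppose $\langle\cdot,y_1\rangle$ has a simple zero along a geometric prime divisor $\Gamma$ of the smooth locus of $W$, and no $\langle\cdot,\pm y_i\rangle$ with $i\ge2$ vanishes identically on $\Gamma$. Then
$$\sum_{x\in W(\mathbb F_q)}\prod_iK(x,y_i)=O(q^{e-1/2}).$$

*Proof.* For odd $q$, the summand is $\chi(f(x))$, where $f$ has a simple zero along $\Gamma$. For even $q$, outside $O(q^{e-1})$ points it is $\psi(f(x))$, where $f$ has a simple pole along $\Gamma$. So the double cover $u^2=f$, respectively $u^2+u=f$, is geometrically irreducible. Subtract the Lang–Weil estimate for $W$ from that for the cover. ∎

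### 4.2 Concentration on a surface

The next lemma is a form of the principle used in [16].

**Lemma 9.** Let $f_i:X_i\to Y$ be boundedly many morphisms of affine varieties over $\mathbb F_q$, all of bounded complexity. For $y\in Y(\mathbb F_{q^j})$ put $S_j(y)=\sum_i\pm|f_i^{-1}(y)(\mathbb F_{q^j})|$, with fixed signs. Suppose that, for a positive integer $b$,
$$\sum_{y\in Y(\mathbb F_{q^j})}S_j(y)^{2b}=O\big(q^{j(\dim Y+3b)}\big)\qquad(j\to\infty).$$
Then $S_1(y)=O(q^{3/2})$ outside a closed subset of bounded complexity and dimension at most $\dim Y-b$. The constants in the conclusion depend only on the complexity.

*Proof.* Treating coefficients as variables, the data are fibres of finitely many universal families over $\mathbb Z$. Take $\ell\in\{2,3\}$ prime to $q$. Over $\mathbb Z[1/\ell]$, the sheaves $R^af_{i!}\overline{\mathbb Q}_\ell$ of these families are constructible and commute with base change. So $Y$ has a partition into boundedly many smooth connected strata of bounded complexity, on which these sheaves are lisse of bounded rank.

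Let $U$ be a stratum with a rational point. It is then geometrically irreducible. We use Deligne's theorems [6, 3.3.1 and 3.4.1]: $R^af_!$ takes mixed sheaves of weight at most $w$ to mixed sheaves of weight at most $w+a$, and the irreducible constituents of a lisse mixed sheaf are pure of integer weight.

By the trace formula, $S_j$ on $U$ is therefore the trace function of a sum $\sum n_\alpha\mathcal G_\alpha$. Here the $\mathcal G_\alpha$ are pairwise non-isomorphic irreducible pure lisse sheaves, the $n_\alpha$ are nonzero integers, and $\sum|n_\alpha|\operatorname{rank}\mathcal G_\alpha=O(1)$. If all weights are at most $3$, then $S_1=O(q^{3/2})$ on $U$.

Otherwise let $w\ge4$ be the largest weight. The trace formula and Deligne's bound give
$$q^{-j(\dim U+w)}\sum_{y\in U(\mathbb F_{q^j})}S_j(y)^2=\sum_{\alpha,\beta}n_\alpha n_\beta\operatorname{tr}\Big(\mathrm{Fr}^j\,\Big|\,(\mathcal G_\alpha\otimes\mathcal G_\beta^\vee)_{\pi_1^{\rm geom}}\Big)+o(1),$$
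where $\alpha,\beta$ run over the constituents of weight $w$. The Frobenius eigenvalues on these coinvariant spaces have modulus $1$. By Schur's lemma, the eigenvalue $1$ occurs exactly when $\alpha=\beta$. So the right side has a positive Cesàro limit in $j$.

By Hölder's inequality, $\sum_US_j^{2b}\gg q^{j(\dim U+wb)}$ for infinitely many $j$. The hypothesis now gives $\dim U\le\dim Y-b$. Take the union of the closures of these strata. ∎

**Proposition 10.** If $A\subseteq V(\mathbb F_q)$ is intersecting and $|A|\ge\frac12q^{3/2+\varepsilon}$, then some geometrically irreducible surface over $\mathbb F_q$ of bounded complexity contains $\gg q^{3/2+\varepsilon/2}$ points of $A$.

*Proof.* Put $b=\lceil9/\varepsilon\rceil$, $n=6b$ and $\eta=q^{-\varepsilon/2}$. On $Y=V^n$ define
$$S_j(y_1,\dots,y_n)=\sum_{x\in V(\mathbb F_{q^j})}\prod_{i=1}^nK(x,y_i).$$
Expanding the product shows that $S_j$ has the form required in Lemma 9. With all points taken over $\mathbb F_{q^j}$,
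$$\sum_{\mathbf y\in V^n}S_j(\mathbf y)^{2b}=\sum_{x_1,\dots,x_{2b}\in V}\Big(\sum_{y\in V}\prod_{i=1}^{2b}K(x_i,y)\Big)^n.$$
If some $x_i$ differs from $\pm x_{i'}$ for all $i'\ne i$, the inner sum is $O(q^{5j/2})$, by Lemma 8 with $\Gamma=x_i^\perp\cap V$. There are only $O(q^{3bj})$ other tuples. So the total is
$$O\big(q^{j(6b+5n/2)}+q^{j(3b+3n)}\big)=O\big(q^{j(3n+3b)}\big).$$
By Lemma 9, $S_1=O(q^{3/2})$ outside a closed set $Z\subset V^n$ of bounded complexity and codimension at least $b$.

Suppose that every proper closed subset of $V$, of complexity at most a sufficiently large constant, contains at most $\eta|A|$ points of $A$. We claim that
$$|Z\cap A^n|\le2^n\eta^{b/3}|A|^n.$$
We prove this for arbitrary integers $b$ by induction on $n$. The cases $n=0$ and $b\le0$ are trivial. Project $Z$ to $V^{n-1}$. The points whose fibre is all of $V$ form a closed set of codimension at least $b$. Every other fibre contains at most $\eta|A|$ points of $A$, and the closure of the image has codimension at least $b-3$. Applying the induction hypothesis to these two closed sets proves the claim.

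Now (5) gives
$$2^{-n}|A|^{n+1}\le\sum_{\mathbf y\in A^n}S_1(\mathbf y)\ll|A|^n\big(q^{3/2}+\eta^{b/3}q^3\big)\ll|A|^nq^{3/2},$$
a contradiction. So a proper closed subset of bounded complexity contains more than $\eta|A|$ points of $A$. Its geometric components that have dimension at most one, or are not defined over $\mathbb F_q$, contain $O(q)$ rational points. One of the remaining components is the required surface. ∎

### 4.3 The possible surfaces

**Proposition 11.** Let $A\subseteq V(\mathbb F_q)$ be intersecting, and suppose it lies on a geometrically irreducible closed surface $\Sigma\subset\mathcal L$ over $\mathbb F_q$ of bounded complexity. Then one of the following holds:

- $|A|=O(q^{3/2})$;
- $A$ lies in a star;
- the plane is a Laguerre plane and $A$ lies in a cone $\{f:\Delta(f-f_0)=0\}$.

*Proof.* **Case 1: $\Sigma\not\subset z^\perp$ for every geometric point $z\in\mathcal L$.** Work over $\overline{\mathbb F}_q$. Let $\Sigma^0$ be the smooth locus of $\Sigma\cap V$, and $T_x\Sigma$ the projective tangent plane at $x\in\Sigma^0$. The variety
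$$I=\{(x,y)\in\Sigma^0\times\Sigma^0:\langle x,y\rangle=0\}$$
has pure dimension $3$. We claim that its open subset $I^0$, defined by $T_x\Sigma\not\subset y^\perp$, is nonempty.

Suppose it is empty. For $x\in\Sigma^0$, the set $x^\perp\cap\Sigma^0$ contains $x$, so it is a curve. For each $y\ne x$ on this curve, $T_x\Sigma=x^\perp\cap y^\perp$, and this plane meets $\mathcal L$ exactly in the line $xy$. So the whole curve lies in the single line $L_x=T_x\Sigma\cap\mathcal L$, and $L_x\subset\Sigma$.

Fix one such line $L$. Every $x'\in L\cap\Sigma^0$ has $L\subset x'^\perp$, so $L_{x'}=L$. Hence the morphism
$$\Sigma^0\setminus L\to L,\qquad y\mapsto y^\perp\cap L,$$
takes values in the finite set $L\setminus\Sigma^0$. It is therefore constant, say equal to $z$. Then $\Sigma\subset z^\perp$, a contradiction. This proves the claim.

The projection of $I^0$ to the second factor has fibres of dimension at most one, so it is dominant. Its image therefore contains all but $O(q)$ points of $A$. Discard the others.

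For each remaining $y$, the function $\langle\cdot,y\rangle$ has a simple zero along some curve $\Gamma_y\subset\Sigma^0$. Choose distinct $x_1,x_2\in\Gamma_y$. If $\langle\cdot,y'\rangle$ vanishes on $\Gamma_y$, then $y'$ lies on the plane conic $x_1^\perp\cap x_2^\perp\cap\mathcal L$. So for all but $O(q)$ choices of $y'$, Lemma 8 gives
$$\sum_{x\in(\Sigma\cap V)(\mathbb F_q)}K(x,y)K(x,y')=O(q^{3/2}).$$
If $|A|\ge100q$, then (5) with $n=2$ yields $|A|^3\ll q^3|A|+q^{3/2}|A|^2$. Hence $|A|=O(q^{3/2})$.

**Case 2: $\Sigma=z^\perp\cap\mathcal L$ for some $z\in\mathcal L$.** The point $z$ is unique, hence rational.

Suppose first that $z\notin V$. For $\rho\ne1$, the equation of $\Sigma\cap V$ is $B(x,P)=0$ with $Q(P)=0$. For $\rho=1$, it prescribes the value of the form $x$ at one point of $\mathbb P^1(\mathbb F_q)$. In both cases $A$ lies in a star.

If $z\in V$ and $\rho=1$, we obtain the stated cone.

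Finally let $z\in V$ and $\rho\ne1$. The rational points of $\Sigma\cap V$ are the points $z+u$ with $B(u,z)=Q(u)=0$. They form $q+1$ lines through $z$, and $\langle z+u,z+v\rangle=B(u,v)$.

Take distinct $y=z+v$ and $y'=z+v'$ in $A\setminus\{z\}$. None of $v,v',v-v'$ is a multiple of $z$, because $Q(\lambda z)=Q(v'+\lambda z)=\lambda^2$. So on all but six of the lines $\{z+\lambda u\}$, the numbers $a=B(u,v)$ and $a'=B(u,v')$ are nonzero and distinct. On such a line, the sum of $K(x,y)K(x,y')$ is
$$\chi(aa')\sum_{\lambda\ne0}\chi\big((a\lambda+4)(a'\lambda+4)\big)\qquad\text{or}\qquad\sum_{\lambda\ne0}\psi\big((a^{-1}+a'^{-1})/\lambda\big).$$
Both are $O(1)$, so the sum over $\Sigma\cap V$ is $O(q)$. If $|A|>100q$, then (5) gives $|A|^3\ll q^2|A|+q|A|^2$. Hence $|A|=O(q)$. ∎

### 4.4 Completion of the proof

Let $m=|F|\ge q^{3/2+\varepsilon}$. By Propositions 10 and 11, at least $q^{3/2}$ members lie in a star or in a Laguerre cone. In the first case the centre of the star is heavy by (4), and Proposition 4 finishes the proof.

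In the second case, translate so that the cone is $X=\{\Delta=0\}$. It is the union of $q+1$ lines $\{\lambda\ell^2:\lambda\in\mathbb F_q\}$. If $\ell$ has coefficients $(\alpha,\beta)$, put $P_\ell=(\beta,-\alpha)$. Then
$$\Delta(f-\lambda\ell^2)=\Delta(f)+4\lambda f(P_\ell).\tag{6}$$
So a form $f\notin X$ is tangent to at most one circle on each line.

The map $f\mapsto f/\Delta(f)$ is an involution outside $X$. Hence, for distinct $f,f'\notin X$, the values $f(P_\ell)/\Delta(f)$ and $f'(P_\ell)/\Delta(f')$ differ on all but at most two lines. On each line where they differ, (6) shows that the sum of $K(x,f)K(x,f')$ is $O(1)$. So Lemma 3 gives $|F\setminus X|=O(q^2/m)$.

Nonzero forms $\lambda\ell^2$ and $\lambda'\ell'^2$ on different lines meet only if $\lambda\lambda'$ is a square. Since $F\cap X$ is not contained in one line, all its coefficients $\lambda\neq0$ lie in one square class. Thus $F\cap X$ lies in a family $\mathcal E$.

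It remains to treat a twisted Minkowski plane. At least half of $F$ comes from one coset of $\mathrm{PSL}_2(q)$. After relabelling the first coordinate by the field automorphism if necessary, this half is an intersecting family in $\mathrm{PGL}_2(q)$. The Miquelian case, with $\varepsilon/2$ in place of $\varepsilon$, gives a point on more than $4q$ members. Now (4) and Proposition 4 apply in the twisted plane. ∎

## 5. Proof of Theorem A(1)

We claim that in each geometry of Theorem A(1),
$$\text{every intersecting family with }m\ge\tbinom{r+1}2\text{ has a heavy point.}\tag{7}$$
For Laguerre and Möbius planes of even order, this follows from Propositions 6 and 7. Minkowski planes of even order are Miquelian, by Heise [10]. So Theorem B covers all remaining geometries. It gives (7) unless the plane is an odd Laguerre plane and all but $O(1)$ members lie in some $\mathcal E$.

In that case, translate so that $\mathcal E=\{\delta\ell^2\}$. Since $|\mathcal E|<\binom{q+1}2$, there is some $f\in F\setminus\mathcal E$, and $\Delta(f)\ne0$ by §4.4. On all but two lines of the cone we have $f(P_\ell)\ne0$, and then
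$$\sum_{\mu\in\mathbb F_q}\chi\big(\Delta(f)+4\delta\mu^2f(P_\ell)\big)=O(1).$$
By (6), $f$ meets only $q^2/4+O(q)$ members of $\mathcal E$. This contradicts the size of $F$ and proves (7).

Now let $F$ have at least $\binom{r+1}2+1$ members and lie in no star. By (7) and Proposition 4, some point is missed by exactly one member. So $F$ is contained in a Hilton–Milner family, and hence equals it. ∎

## 6. Proof of Theorem C

Powers of irreducible binary forms are taken up to scalars. Put $\Lambda(\pi^e)=\deg\pi$ for irreducible $\pi$. Counting the points of $\mathbb P^1(\mathbb F_{q^j})$ gives $\sum_{\deg M=j}\Lambda(M)=q^j+1$, where $M$ runs over prime powers. We identify each form with its graph, and recall that $n=k+1-t\ge2$.

**Lemma 12.** In a $t$-intersecting family $F\subseteq V_k$ of size $m$, every point satisfies
$$d(P)\big(1-d(P)/m\big)\le D:=(q+1)+\sum_{j=1}^{n-1}(q^j+1).$$

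*Proof.* Let $\mathcal M$ consist of the prime powers of degree at most $n-1$ and the $n$th powers of linear forms. For distinct $f,g\in F$, the form $f-g$ has at least $t$ distinct linear factors. So all its prime power divisors lie in $\mathcal M$, and
$$\sum_{M\in\mathcal M,\ M\mid f-g}\Lambda(M)=k.\tag{8}$$
Associate with $f$ the set consisting of $\Lambda(M)$ labelled copies of its residue class modulo $M$, for each $M\in\mathcal M$. These sets have size $D$, and any two share exactly $k$ elements. Points are residue classes modulo linear forms, so (2) applies. ∎

Thus light points lie on $O(q^{n-1})$ members, and heavy points miss $O(q^{n-1})$ members. If $n\ge3$ and $m\ge q^n/2$, substituting back shows that light points satisfy
$$d(P)\le(1+O(1/q))\,q^{n-1}.\tag{9}$$

**Lemma 13.** Let $k\ge3$, and let $G\subseteq V_k$ be intersecting on $\mathbb P^1(\mathbb F_q)$, with no heavy point. Then $|G|\le q^k/2+O(q^{k-1})$.

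*Proof.* Assume $m=|G|\ge q^k/2$. Choose $f,g\in G$ independently and uniformly, and put $p(M)=\Pr(M\mid f-g)$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $\xi\in V_k^*$ put $\phi(\xi)=|\mathbb E\,\psi(\xi(f))|^2$. By orthogonality,
$$\sum_\xi\phi(\xi)=q^{k+1}/m\le2q,\qquad p(M)=q^{-j}\sum_{\xi\perp MV_{k-j}}\phi(\xi)\quad(j=\deg M\le k).$$

Let $2\le j\le k-1$ and $\xi\ne0$. The pairing $(M,R)\mapsto\xi(MR)$ on $V_j\times V_{k-j}$ has a nonzero Hankel matrix with at least two rows and two columns. If its rank is one, then $\xi$ is a multiple of evaluation at a rational point, so its left kernel contains no form without rational roots. Otherwise the left kernel contains at most $2q^{j-2}$ forms up to scalars.

Summing over the prime powers $M$ of degree $j$ without rational roots, we get
$$\sum_M\Lambda(M)p(M)\le q^{-j}\big(q^j+k\cdot2q^{j-2}\cdot2q\big)=1+O(1/q).$$

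Since $k\ge3$, independent linear forms satisfy $\ell^2V_{k-2}+\ell'^2V_{k-2}=V_k$. So each $\xi\ne0$ annihilates at most one space $\ell^2V_{k-2}$. Hence, for $e\ge2$,
$$\sum_\ell p(\ell^e)\le\sum_\ell p(\ell^2)\le q^{-2}(q+1+2q)=O(1/q).$$

Take expectations in (8), whose left side is at least $k$ also when $f=g$. The $k-2$ degrees $j=2,\dots,k-1$ and the higher powers of linear forms contribute at most $k-2+O(1/q)$. Therefore $\sum_\ell p(\ell)\ge2-O(1/q)$. On the other hand, $\sum_\ell p(\ell)\le(q+1)\max_Pd(P)/m$. Now apply (9) with $n=k$. ∎

**The case $k=2$.** Here $t=1$, $\Omega=\mathbb F_q$ and $h=\binom{q+1}2$. Suppose $|F|\ge h$, and view $F$ in the Miquelian Laguerre plane. By (7) and Proposition 4, some point misses at most one member.

A star centred at infinity or at a nucleus is invariant under adding constants. Polynomials differing by a nonzero constant do not meet over $\mathbb F_q$, so such a star contains at most $q$ members of $F$. The point is therefore affine. So $F$ lies in a star or is a Hilton–Milner family.

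**The case $k\ge3$.** Let $F$ lie in no $t$-star. If $n\ge3$, assume $m=|F|\ge h$, and note that $5/8\le\gamma_n\le2/3$. If $n=2$, assume for a contradiction that $m\ge q^2/2+Cq^{3/2}$ with $C$ large.

*Step 1: there are at least $t$ heavy points over $\Omega$.* Heavy points have distinct first coordinates, since each misses only $O(q^{n-1})$ members. Suppose there are exactly $s<t$ of them, lying over $A\subset\Omega$. Let $F_0$ consist of the members through all of them, so $m_0=|F_0|=m-O(q^{n-1})$. Any two members of $F_0$ share at least $\lambda=t-s$ points over $\Omega\setminus A$, and all these points are light.

Suppose $\lambda\ge2$ and $n\ge3$. Counting intersections with one member and using (9) gives $2(m_0-1)\le(1+O(1/q))q^n$, a contradiction.

Suppose $\lambda\ge2$ and $n=2$. The intersections over $\Omega\setminus A$ have size $\lambda$ or $\lambda+1$. If $E$ ordered pairs have the larger size, then (1) gives
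$$\big(1-O(q/m_0)\big)(\lambda m_0^2+E)\le m_0(q+1)^2+E.$$
So $\lambda m_0\le q^2+O(q)$, again a contradiction.

Suppose $\lambda=1$. Write $F_0=f_0+ZG$, where $Z$ is the product of the $s$ linear forms vanishing on $A$. Then $G\subseteq V_n$ is intersecting on $\Omega\setminus A$. By Lemma 13 if $n\ge3$, or Proposition 5 if $n=2$, some star of $V_n$ contains all but $O(q^{n-1})$ members of $G$. Its centre cannot lie over $\Omega\setminus A$, as this would give another heavy point of $F$.

This star is therefore invariant under adding multiples of $\ell^n$, for some linear form $\ell$ with no root in $\Omega\setminus A$. (If the centre is a nucleus, the star is a coset of the space of squares. Then $n=2$ and $t\ge2$, so we can take $\ell$ with its root in $A$.) Each coset of $\mathbb F_q\ell^n$ contains at most one member of $G$. So the star contains at most $q^{n-1}$ members of $G$, a contradiction.

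*Step 2: exactly one member lies outside the $t$-star.* Let $X$ be the $t$-star of $t$ heavy points, lying over $A\subset\Omega$. The set $T=F\setminus X$ is nonempty and has size $O(q^{n-1})$.

For $g\in T$ and uniformly random $f\in X$, let $N_g\le k$ count the $a\in\Omega\setminus A$ with $f(a)=g(a)$. The values $f(a)$ are uniform and pairwise independent. Distinct forms agree on at most $k$ points. Hence
$$\mathbb EN_g=1+O(1/q),\qquad\mathbb E\big[(N_g-1)(N_{g'}-1)\big]=O(1/q)\quad(g\ne g').\tag{10}$$

If some $g\in T$ misses two of the $t$ points, then $N_g\ge2$ on $F\cap X$. Markov's inequality gives $m\le q^n/2+O(q^{n-1})$, which is too small. So each $g\in T$ misses exactly one of the points, and exactly $h-1$ members of $X$ have $N_g\ge1$. For $n=2$ this gives $m\le q^2/2+O(q)$, a contradiction. This proves part 2.

Let $n\ge3$, and suppose $g\ne g'$ lie in $T$. The sets $\{N_g\ge1\}$ and $\{N_{g'}\ge1\}$ have size $h-1$, and both contain $F\cap X$, which has size at least $h-O(q^{n-1})$. So the probability that exactly one of $N_g,N_{g'}$ vanishes is $O(1/q)$. It follows that
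$$\mathbb E\big[(N_g-1)(N_{g'}-1)\big]\ge\Pr(N_g=N_{g'}=0)-O(1/q)\ge\tfrac13-O(1/q),$$
contradicting (10). Thus $|T|=1$, and $F$ is a Hilton–Milner family. This proves part 1.

Both bounds are smaller than $q^n$, so the largest $t$-intersecting families are the $t$-stars. ∎
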